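# A short proof of the delay trade-off for the K×2 X-channel with local CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Tandon and Heath gave an achievable trade-off between feedback delay and sum degrees of freedom (DoF) for the $K\times2$ X-channel with local channel state information at the transmitters (CSIT). We derive the whole trade-off from one construction. A change of variables shows that $m+1$ slots carry $2m$ symbols even when two of the slots have no current CSIT. Dealing $L$ slots like cards into $r$ hands therefore yields $2(L-r)$ symbols, and this count is the theorem. The proof covers every coherence time and feedback delay, under a peak power constraint. Their theorem on the three-user interference channel follows in a few more lines.

## 1. Model and theorem

There are $K$ transmitters and two receivers, each with one antenna. Every transmitter has an independent message for every receiver. In slot $n\ge1$, receiver $\ell$ observes
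$$
y_\ell[n]=\sum_{k=1}^K h_{\ell k}[n]\,x_k[n]+z_\ell[n],
$$
where the noises are independent $\mathcal{CN}(0,1)$ variables and $\mathbb E|x_k[n]|^2\le P$.

The coefficients are constant on consecutive *blocks* of $T_c$ slots. They are i.i.d. across links and blocks, with a continuous law. We use only that this law has no atoms.

In slot $n$, transmitter $k$ knows only its own coefficients $h_{\ell k}[t]$, and only for $t\le n-T_{\rm fb}$. The receivers know the channel, as the decoder in [1] also requires. Put $\lambda=T_{\rm fb}/T_c$. A sum-DoF $d$ is *achievable* if sum rates $(d-o(1))\log P$ are achievable as $P\to\infty$.

**Theorem 1** ([1, Theorem 1]). *The sum-DoF $2-\mu$ is achievable, where*
$$
\mu=\min\Bigl\{1,\ \max\Bigl\{\lambda,\ \tfrac{2}{K+1}\Bigr\}\Bigr\}.
$$
*This equals $\frac{2K}{K+1}$ for $\lambda\le\frac2{K+1}$, equals $2-\lambda$ for $\frac2{K+1}\le\lambda\le1$, and equals $1$ for $\lambda\ge1$.*

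## 2. Previous proofs and what is new

Cadambe and Jafar [2] showed that $2K/(K+1)$ is the optimal sum-DoF with instantaneous CSIT. Theorem 1 is due to Lee, Tandon and Heath [1]. It builds on space-time alignment [3] and on the use of overheard interference as side information [4].

The proof in [1] is the simplest earlier proof that I know. It has three parts:

- At the corner point $T_c=K+1$, $T_{\rm fb}=2$, it selects sets of $K+1$ slots from different blocks. The selection is exhibited for one example with $K=2$.
- On each set it designs a two-phase scheme, solves alignment equations for the precoders, and examines the resulting effective matrix.
- It obtains the sloped segment by time sharing with a second scheme, TDMA.

Wagdy et al. [5] gave the $K=2$ corner scheme for alternating CSIT at about the same time. The later extensions [6, 7] also use two-phase schemes. The MIMO extension [8] again proves a corner point and then uses time sharing.

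The present proof makes two simplifications.

1. **One count gives the whole curve.** A round-robin deal schedules the slots for every $(T_c,T_{\rm fb})$. No corner point, second scheme or separate time-sharing argument is needed. Both breakpoints of the curve come from the inequality $2r\le L\le(K+1)r$.
2. **One substitution gives both phases.** We use as the unknown a symbol's value *at the unintended receiver*. Every transmission then obeys the same rule, the interference is a plain sum, and the decoding matrix has i.i.d. entries.

Section 3 contains the entire noiseless argument, which is the level at which [1] proves the theorem. Section 4 adds the treatment of noise and power that is omitted there.

I claim no novelty for the theorem or for the idea of repeating overheard interference. On a set of $K+1$ slots, the signals sent below coincide with those of [1], and Section 6 shows that no linear scheme can avoid such alignment. The shift in (2) is classical convolutional interleaving [9]. No result of [1] is used.

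## 3. Proof of Theorem 1

Call the first $\min(T_{\rm fb},T_c)$ slots of each block *blind*, and the others *informed*. In an informed slot, each transmitter knows all its present and past coefficients. Almost surely no coefficient is zero. We ignore noise and power until Section 4.

### Packets

A *packet aligned at receiver $\ell$* consists of one number $a_k$ for each of $m$ chosen transmitters. To send the packet in slot $n$, transmitter $k$ adds
$$
a_k/h_{\ell k}[n]\tag{1}
$$
to its input. Packets have three properties.

**(a) The first sending may be in a blind slot.** Let $u_k$ be the data symbol of transmitter $k$, and let $n_0$ be the slot of the first sending. *Define* $a_k=h_{\ell k}[n_0]\,u_k$. In slot $n_0$, expression (1) is just $u_k$, so the transmitter can send it without knowing $a_k$. In any later informed slot it knows both $a_k$ and $h_{\ell k}[n]$.

**(b) Receiver $\ell$ hears the same number at every sending,** namely $\sum_k a_k$.

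**(c) Any other receiver $i$ almost surely recovers the data from $m$ interference-free sendings in distinct blocks.** In slot $n$ it hears
$$
\sum_k \frac{h_{ik}[n]}{h_{\ell k}[n]}\,a_k .
$$
The $m^2$ ratios are independent and have no atoms. Such a matrix is almost surely invertible, by induction on $m$: given the other entries, the determinant is affine in the last diagonal entry, with the preceding principal minor as its slope. The receiver thus finds each $a_k$, and hence each $u_k$.

### $m+1$ slots carry $2m$ symbols

Let $1\le m\le K$. Take slots $n_0<\dots<n_m$ in distinct blocks, of which only the first two may be blind. Transmitters $1,\dots,m$ form two packets. Packet $A$ holds data for receiver 1 and is aligned at receiver 2. Packet $B$ holds data for receiver 2 and is aligned at receiver 1. By (a), they can send
$$
A,\quad B,\quad A+B,\quad\dots,\quad A+B .
$$
Receiver 1 subtracts its second output from all later ones, which removes $B$ by (b). It now has $m$ interference-free sendings of $A$, and recovers its $m$ symbols by (c). Receiver 2 recovers $B$ in the same way, using its first output to remove $A$.

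### Dealing the slots

Let $L=2(K+1)T_c$ and $r=\mu L/2$. By the definition of $\mu$, the number $r$ is an integer, at most $2r$ of the slots $1,\dots,L$ are blind, and
$$
2r\le L\le(K+1)r .
$$
Deal these $L$ slots in rotation into $r$ hands, blind slots first. Each hand $(t_0,\dots,t_m)$ has $1\le m\le K$, and only $t_0$ and $t_1$ can be blind.

For each hand and each $p=0,1,2,\dots$, form the *thread* of slots
$$
n_j=t_j+(p+j)L,\qquad j=0,\dots,m.\tag{2}
$$
These slots lie in successive periods of length $L$, so they are increasing and lie in distinct blocks. Since $T_c$ divides $L$, slot $n_j$ is blind exactly when $t_j$ is. Different threads are disjoint, because $n_j \bmod L$ determines the hand and $j$, and then $n_j$ determines $p$.

Each thread therefore carries $2m$ symbols. The hand sizes $m+1$ add up to $L$, so the number of symbols per period is
$$
\sum_{\text{hands}}2m=2(L-r)=(2-\mu)L. \qquad\blacksquare
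$$

**Example.** Any multiple $L$ of $T_c$ that makes $r$ an integer works equally well. For $K=3$, $T_c=7$ and $T_{\rm fb}=4$, take $L=7$ and $r=2$. The hands are $(1,3,5,7)$ and $(2,4,6)$. They carry $6+4$ symbols per seven slots, and $10/7=2-\lambda$.

## 4. Noise and power

We verify the standard principle that each symbol counted above is worth one DoF. Some care is needed, because a ratio of channel coefficients can have infinite second moment, as it does under Rayleigh fading.

The only outside result used is Shannon's coding theorem [10, Ch. 7]: on a memoryless channel, every rate below the mutual information of a given input law is achievable with inputs in the support of that law.

Within a thread, each input has the form $cu+c'u'$. Here $u,u'$ are data symbols, and the transmitter knows $c,c'$ at the time of sending. Decoding is linear, so with noise it returns each symbol plus conditionally Gaussian noise of some variance $v$. All the $c,c',v$ are almost surely finite functions of the thread's channel coefficients, and do not depend on $P$.

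Put $M=\log P$. Restrict data symbols to the disc $|u|\le\sqrt P/(2M)$. Let each transmitter replace any $c$ or $c'$ of modulus greater than $M$ by zero. This is a local rule, and it guarantees $|x_k[n]|^2\le P$.

Call a thread *good* if nothing is replaced and all its variances $v$ are at most $M$. This event depends only on the channel, and its probability $q$ tends to $1$ as $P\to\infty$. Receivers discard bad threads. In good threads they add independent noise to bring each variance up to $M$.

Let $J$ be the largest hand size. Fix a hand, one of its data symbols, and the residue of $p$ modulo $J$. The corresponding threads use disjoint periods, so they form a memoryless channel. It outputs $u+z$ with $z\sim\mathcal{CN}(0,M)$ with probability $q$, and an erasure otherwise. Take $u$ uniform on the disc, and write $\mathsf h$ for differential entropy. The mutual information is
$$
q\bigl(\mathsf h(u+z)-\mathsf h(z)\bigr)\ \ge\ q\bigl(\mathsf h(u)-\mathsf h(z)\bigr)
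= q\log\frac{P}{4eM^3}=(1-o(1))\log P .
$$

Code separately on each of these finitely many channels. The threads with $p<N$ fit in the first $(N+J)L$ slots. Letting the code length grow, a count of $D$ symbols per period gives sum rate $(D/L-o(1))\log P$. Taking $D=(2-\mu)L$ completes the proof of Theorem 1. $\blacksquare$

## 5. The three-user interference channel

Keep the same fading and feedback model, with three transmitters and three receivers. Transmitter $k$ now has a message only for receiver $k$.

**Theorem 2** ([1, Theorem 2]). *The sum-DoF $(3-\nu)/2$ is achievable, where $\nu=\min\{1,\max\{\lambda,3/5\}\}$.*

*Proof.* We express the five-slot pattern of [1] in packets. Let $A_\ell$ be a packet aligned at receiver $\ell$ and formed by the two transmitters other than $\ell$. Take five increasing slots in distinct blocks, the last two informed, and send
$$
A_1,\quad A_2,\quad A_3,\quad A_1+A_2,\quad A_1+A_3 .
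$$
Receiver $\ell$ hears $A_\ell$ alone, so by (b) it can remove $A_\ell$ wherever it recurs.

Receiver 1 is then left with two interference-free sendings of each of $A_2$ and $A_3$, and recovers both by (c). Receiver 2 recovers $A_1$ from the first and fourth slots. It subtracts $A_1$ from the fifth slot, and recovers $A_3$ from the third and fifth. Receiver 3 is symmetric to receiver 2. Each receiver thus obtains both symbols of its own transmitter, making six in all.

Let $L=10T_c$ and $s=(1-\nu)L/2$, which is an integer. Then $5s\le L$, and at least $2s$ of the slots $1,\dots,L$ are informed. Form $s$ disjoint hands of five slots, each ending in two informed slots. Make each remaining slot a hand of its own, carrying one symbol for user 1. Applying (2) gives
$$
6s+(L-5s)=(3-\nu)L/2
$$
symbols per period. Section 4 applies unchanged. $\blacksquare$

## 6. Why the alignment step remains

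A standard dimension count shows that any linear scheme reaching $2K/(K+1)$ on the X-channel must align interference.

Consider a linear scheme on $N$ slots, and fix a channel realization with nonzero coefficients at which it decodes. Let $d_\ell$ be the number of symbols for receiver $\ell$, and let $r_\ell$ be the dimension they span at the other receiver. Decodability gives
$$
d_1+r_2\le N,\qquad d_2+r_1\le N.
$$
The precoding vectors of one transmitter are linearly independent, and they remain so at either receiver. Each transmitter therefore sends at most $r_\ell$ symbols to receiver $\ell$, so $d_\ell\le Kr_\ell$.

If $d_1+d_2=\frac{2K}{K+1}N-o(N)$, these inequalities force $Kr_\ell-d_\ell=o(N)$ for both $\ell$. Thus, up to $o(N)$ dimensions, all $K$ transmitters occupy the same subspace at the unintended receiver. Rule (1) achieves this with a single division.

## References

[1] N. Lee, R. Tandon and R. W. Heath Jr., "Distributed space-time interference alignment with moderately-delayed CSIT," arXiv:1405.0032, 2014.

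[2] V. R. Cadambe and S. A. Jafar, "Interference alignment and the degrees of freedom of wireless X networks," *IEEE Trans. Inf. Theory* 55 (2009), 3893–3908.

[3] N. Lee and R. W. Heath Jr., "Space-time interference alignment and degrees of freedom regions for the MISO broadcast channel with periodic CSI feedback," arXiv:1308.3272, 2013.

[4] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory* 58 (2012), 4418–4431.

[5] A. Wagdy, A. El-Keyi, T. Khattab and M. Nafie, "A DoF-optimal scheme for the two-user X-channel with synergistic alternating CSIT," arXiv:1404.6348, 2014.

[6] A. Wagdy Shaban, A. El-Keyi, T. Khattab and M. Nafie, "On the degrees of freedom of SISO X-networks with synergistic alternating channel state information at transmitters," arXiv:1605.07069, 2016.

[7] Y.-S. Moon, J.-H. Kim, J.-S. No and D.-J. Shin, "Degrees of freedom of $M\times N$ SISO X channel with synergistic alternating CSIT," arXiv:1605.08552, 2016.

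[8] T. Ying, W. Feng, W. Su and W. Jiang, "On the degrees of freedom of MIMO X networks with non-cooperation transmitters," arXiv:1606.01750, 2016.

[9] J. L. Ramsey, "Realization of optimum interleavers," *IEEE Trans. Inf. Theory* 16 (1970), 338–345.

[10] R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
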